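\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hs}{\mathsf{h}}
\newcommand{\vs}{\mathsf{v}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bB}{\mathbf{B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Polynomials vanishing on several wheels]
{Symmetric polynomials vanishing on several wheels and loop-erased walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t^{k+1}q^{r-1}=1$. Feigin, Jimbo, Miwa and Mukhin found a basis of the ideal of symmetric polynomials which vanish when $k+1$ variables form a wheel. We find a basis of the ideal defined by vanishing on $m$ disjoint wheels, for all $k,r,m$ and any number of variables. It consists of generalized eigenvectors of the Macdonald operators. Its labels are the partitions whose boundary, wound on a cylinder, loses fewer than $m$ loops under loop erasure.

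We prove the same result at $t=1$, where it applies to coincident root loci. We also prove it for nonsymmetric polynomials, where it gives bases of all terms of the composition series of the polynomial representation of the double affine Hecke algebra.
\end{abstract}
\maketitle

\section{Introduction}

On an integrable representation of $\widehat{\mathfrak{sl}}_2$ of level $k$, the abelian current $e(z)$ satisfies $e(z)^{k+1}=0$. The matrix elements of its products are therefore symmetric polynomials which vanish when $k+1$ variables coincide \cite{FS}. Feigin, Jimbo, Miwa and Mukhin \cite{FJMM} deformed this condition, together with its analogue for $\widehat{\mathfrak{sl}}_r$. Let $t^{k+1}q^{r-1}=1$. A \emph{wheel} is a point
\begin{equation}\label{wheel}
(z,\ tq^{s_1}z,\ \dots,\ t^kq^{s_1+\cdots+s_k}z),
\qquad s_i\in\Z_{\ge0},\quad s_1+\cdots+s_k\le r-1 .
\end{equation}
Their main theorem \cite[Theorem 2.4]{FJMM} concerns generic $q,t$ on this curve. It says that the symmetric polynomials vanishing on wheels have a basis of Macdonald polynomials $P_\lambda$, where $\lambda_i-\lambda_{i+k}\ge r$ for all $i$. Such partitions are called \emph{admissible}.

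This ideal is the first member of a chain
\[
0=J^{(0)}_n\subset J^{(1)}_n\subset J^{(2)}_n\subset\cdots ,
\]
where $J^{(m)}_n$ consists of the symmetric polynomials in $n$ variables which vanish when $m$ disjoint groups of variables form wheels. Dually, one replaces the ideal $\J$ of relations of the current by its power $\J^m$. For $m\ge2$, Macdonald polynomials can have poles and the Macdonald operators have Jordan blocks. Kasatani, Miwa, Sergeev and Veselov \cite{KMSV} treated the case $(k,r,m)=(1,2,2)$, including its limit at $t=1$.

Kasatani \cite{Ka} defined the corresponding chain in the polynomial representation of the double affine Hecke algebra, and found a basis of its first member. He conjectured that the chain is a composition series. This was proved by Enomoto \cite{En} under restrictions, and then by Etingof and Stoica \cite{ES}. Through Cherednik algebras one can express characters of composition factors as alternating sums; see \cite{EGL} for the factors of minimal support. At $t=1$ the condition of several clusters was studied in \cite{BH,BGS}. We know of no earlier basis for $m\ge2$ beyond the case in \cite{KMSV}.

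We give a basis in general. Take the smallest $i$ with $\lambda_i-\lambda_{i+k}\le r-1$, delete $\lambda_i,\dots,\lambda_{i+k}$, and subtract $r-1$ from $\lambda_1,\dots,\lambda_{i-1}$. Repeat until the partition is admissible, and let $w(\lambda)$ be the number of steps. Our main result is that $J^{(m)}_n$ has a triangular basis of generalized eigenvectors of the Macdonald operators, labelled by the partitions with $w(\lambda)<m$. In particular
\begin{equation}\label{char}
\sum_{d\ge0}\dim J^{(m)}_{n,d}\,v^d=\sum_{w(\lambda)<m}v^{|\lambda|},
\end{equation}
where $d$ is the degree and $\lambda$ has $n$ non-negative parts. We also determine the initial ideal of every power $\J^m$. The case $m=1$ is the theorem of \cite{FJMM}. When $t$ is not a root of unity, our hypothesis on $q,t$ is necessary as well as sufficient. The results extend to $t=1$ and to Kasatani's chain. Roots of unity $t\ne1$ are not covered.

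The proof uses the boundary of $\lambda$, wound on a cylinder as in the work of Loehr and Warrington \cite{LW}. Partitions with the same Macdonald eigenvalue become walks with the same edges, and the algorithm above becomes loop erasure in the sense of Lawler \cite{La}. We bound each quotient $J^{(m+1)}_n/J^{(m)}_n$ from above by restricting to $m$ wheels which are far apart. The bounds add up to the dimension of the whole ring, so all of them are attained. The combinatorial input is a special case of Viennot's decomposition of a walk into a self-avoiding walk and a heap of cycles \cite{V}.

The plan is as follows. Section 2 fixes notation and states Theorem \ref{main}, which is proved in Section 3. Section 4 treats nonsymmetric polynomials, and Section 5 the case $t=1$. In Section 6 we discuss the range of parameters.

\section{Macdonald polynomials and multi-wheel condition}

\subsection{Preliminaries}

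Fix $k\ge1$ and $r\ge2$, and put $a=k+1$, $b=r-1$. Let $K\supset\C$ be a field, and let $q,t\in K^\times$ satisfy
\begin{equation}\label{gen}
q^it^j=1\quad\Longleftrightarrow\quad (i,j)\in\Z\,(b,a).
\end{equation}
The specialization over $\C(u)$ used in \cite{FJMM} is an example.

Let $\pi_n$ be the set of partitions with $n$ non-negative parts. Let $\Lambda_n=K[x_1,\dots,x_n]^{S_n}$, with its basis of monomial symmetric polynomials $m_\lambda$. We write $\lambda\succ\mu$ if $\lambda_i<\mu_i$ for the largest $i$ with $\lambda_i\ne\mu_i$. On partitions of a given size this total order refines the dominance order. The \emph{leading partition} of a homogeneous $f\ne0$ is the largest $\lambda$ such that $m_\lambda$ occurs in $f$.

We use the following facts from \cite[Chapter VI]{M}. Put $A_{ij}=(tx_i-x_j)/(x_i-x_j)$, and let $T_{q,I}$ multiply $x_i$ by $q$ for all $i\in I$. The coefficients of
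\[
D_n(X)=\sum_{I\subset\{1,\dots,n\}}X^{|I|}A_I\,T_{q,I},\qquad
A_I=t^{|I|(|I|-1)/2}\prod_{i\in I,\ j\notin I}A_{ij},
\]
commute. They are triangular in the basis $m_\lambda$ for the dominance order, with diagonal entries
\[
c_\lambda(X)=\prod_{i=1}^n(1+Xq^{\lambda_i}t^{n-i}).
\]
If $c_\mu\ne c_\lambda$ for all $\mu$ dominated strictly by $\lambda$, then the Macdonald polynomial $P_\lambda$ has no pole at our values of $q,t$. Put $\varepsilon_\mu(f)=f(q^{\mu_1}t^{n-1},\dots,q^{\mu_n})$ and $(z;q)_s=\prod_{i=0}^{s-1}(1-zq^i)$. By \cite[VI, (6.6), (6.11)]{M},
\begin{gather}
\varepsilon_\mu(P_\lambda)\,\varepsilon_0(P_\mu)=\varepsilon_\lambda(P_\mu)\,\varepsilon_0(P_\lambda),\label{dual}\\
\varepsilon_0(P_\lambda)=t^{\sum(i-1)\lambda_i}\prod_{i<j}
\frac{(t^{j-i+1};q)_{\lambda_i-\lambda_j}}{(t^{j-i};q)_{\lambda_i-\lambda_j}}.\label{eval}
\end{gather}

Let $R=K[e_0,e_1,\dots]$, $e(z)=\sum e_iz^i$ and $e_\lambda=e_{\lambda_1}\cdots e_{\lambda_n}$. The span $R_n$ of the $e_\lambda$, $\lambda\in\pi_n$, is the graded dual of $\Lambda_n$ under $\langle e_\lambda,m_\mu\rangle=\delta_{\lambda\mu}$. Multiplication in $R$ is dual to the inclusions $\Lambda_{n+n'}\subset\Lambda_n\otimes\Lambda_{n'}$. The \emph{initial monomial} of a homogeneous element of $R_n$ is the $e_\lambda$ occurring in it with the smallest $\lambda$. The initial monomial of a product is the product of the initial monomials.

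\subsection{The wheel number of a partition}

Suppose $\lambda\in\pi_n$ is not admissible, and let $i$ be the smallest index with $\lambda_i-\lambda_{i+k}\le b$. Put
\[
E(\lambda)=(\lambda_1-b,\dots,\lambda_{i-1}-b,\ \lambda_{i+k+1},\dots,\lambda_n).
\]
This lies in $\pi_{n-a}$, because $\lambda_{i-1}-b>\lambda_{i+k-1}$ if $i>1$. The \emph{wheel number} $w(\lambda)=w_{k,r}(\lambda)$ is defined by $w(\lambda)=0$ for admissible $\lambda$, and $w(\lambda)=1+w(E(\lambda))$ otherwise.

For example, if $(k,r)=(1,2)$, then
\[
(2,0,0,0)\mapsto(1,0)\mapsto\emptyset,\qquad (2,2,2,0)\mapsto(2,0).
\]
The wheel numbers are $2$ and $1$. This accounts for the exceptional monomials $e_i^3e_{i+2}$ found in \cite{KMSV}.

\subsection{Statement of the result}

Let $J^{(m)}_n\subset\Lambda_n$ be the ideal of polynomials which vanish whenever each of the $m$ groups $(x_1,\dots,x_a),\dots,(x_{ma-a+1},\dots,x_{ma})$ is a wheel \eqref{wheel}. The wheels may have different $z$ and $s_i$. If $ma>n$ we set $J^{(m)}_n=\Lambda_n$.

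Let $\J\subset R$ be the ideal generated by the Fourier coefficients of $e(z_1)\cdots e(z_a)$, with $(z_1,\dots,z_a)$ given by \eqref{wheel}. Then $J^{(m)}_n$ is the annihilator of $\J^m\cap R_n$.

\begin{thm}\label{main}
Assume \eqref{gen}.

\textup{(i)} There are homogeneous polynomials
\[
\widetilde P_\lambda=m_\lambda+\sum_{\mu\prec\lambda}u_{\lambda\mu}m_\mu\qquad(\lambda\in\pi_n)
\]
such that, for every $m$, the set $\{\widetilde P_\lambda\mid w(\lambda)<m\}$ is a basis of $J^{(m)}_n$. Each $\widetilde P_\lambda$ is a generalized eigenvector of $D_n(X)$ with eigenvalue $c_\lambda(X)$. If $\lambda$ is admissible, then $\widetilde P_\lambda=P_\lambda$.

\textup{(ii)} The initial monomials of $\J^m$ are exactly the $e_\lambda$ with $w(\lambda)\ge m$. Hence the $e_\lambda$ with $w(\lambda)<m$ form a basis of $R/\J^m$.
\end{thm}

The polynomial $\widetilde P_\lambda$ becomes unique if we require $u_{\lambda\mu}=0$ whenever $c_\mu=c_\lambda$ and $w(\mu)\le w(\lambda)$.

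\section{Proof of Theorem \ref{main}}

\subsection{Walks on a cylinder}

Let $\Gamma=\Z^2/\Z(b,a)$. We consider walks on $\Gamma$ with horizontal steps $\hs=(1,0)$ and vertical steps $\vs=(0,1)$. The \emph{walk of} $\lambda\in\pi_n$ starts at $0$ and has the steps
\[
\hs^{\lambda_n}\,\vs\,\hs^{\lambda_{n-1}-\lambda_n}\,\vs\cdots\hs^{\lambda_1-\lambda_2}\,\vs\,\hs\hs\hs\cdots .
\]
Every infinite word with finitely many letters $\vs$ arises in this way. The \emph{spectrum} of $\lambda$ is the multiset of starting points of the vertical steps,
\[
\xi(\lambda)=\{(\lambda_i,n-i)\mid 1\le i\le n\}\subset\Gamma .
\]
It determines $|\lambda|$, since the function $ax-by$ is well defined on $\Gamma$. We write $\sqcup$ for the union of multisets, and $\lambda\pm s$ for the result of adding $\pm s$ to every part.

A closed walk has $sa$ vertical and $sb$ horizontal steps for some $s$. If $s=1$ we forget its base point and call it a \emph{cycle}. A cycle has no repeated vertex. Its preimage in $\Z^2$ is a lattice path whose vertical steps start at points $(c_j,j)$, where
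\[
c_j\le c_{j+1},\qquad c_{j+a}=c_j+b\qquad(j\in\Z).
\]
We denote this cycle by $C(\nu)$, where $\nu=(c_{a-1},\dots,c_0)$. Its spectrum, defined as for walks, is $\xi(\nu)$. Every non-admissible $\nu\in\pi_a$ gives a cycle, and $C(\nu)+a\vs=C(\nu-b)$.

Write $C<C'$ if the preimage of $C$ lies strictly to the left of that of $C'$, that is, if $c_{j+1}<c'_j$ for all $j$. Two lattice paths cannot exchange their left-right order without meeting. Hence two cycles either meet or are comparable. For the same reason, if $C<C'$, then any walk which starts on $C$ and ends with a horizontal ray meets $C'$.

\begin{lem}\label{erase}
A partition $\lambda$ is admissible if and only if its walk is self-avoiding. If it is not, consider the last position of the walk whose vertex is visited again later. The next $a+b$ steps form a cycle, and cutting them out leaves the walk of $E(\lambda)$.
\end{lem}

We say that $E$ \emph{erases} this cycle.

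\begin{proof}
A closed subwalk can be cut into segments of $a+b$ steps, one of which has at least $a$ vertical steps. Hence $\lambda_i-\lambda_{i+k}\le b$ for some $i$.

Conversely, let $i$ be the smallest such index. Then $\lambda_i\le\lambda_{i+k}+b$, and $\lambda_{i+k}+b<\lambda_{i-1}$ if $i>1$. So the $a+b$ steps beginning with the vertical step of $\lambda_{i+k}$ form a cycle, whose removal gives $E(\lambda)$. The part of the walk after that vertical step is a translate of the walk of $(\lambda_1,\dots,\lambda_{i+k-1})-\lambda_{i+k}$. This partition is admissible, so that part is self-avoiding.
\end{proof}

\begin{lem}\label{unique}
\textup{(i)} Let $\gamma$ be admissible. Then $\gamma$, $(\gamma,0)$ and every element of $\pi_a$ are each the only partition with their spectrum.

\textup{(ii)} If a cycle $C$ does not meet the walk of $\gamma$, then no partition has spectrum $\xi(C)\sqcup\xi(\gamma)$.

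\textup{(iii)} If $C(\nu)<C(\nu')$ and $\xi(\lambda)=\xi(\nu)\sqcup\xi(\nu')$, then $\lambda=(\nu'+b,\nu)$.
\end{lem}

\begin{proof}
For the walk of a partition, departures exceed arrivals by one at $0$ and equal them at every other vertex. The same holds for the union of such a walk and a cycle. Each horizontal line of $\Gamma$ is a copy of $\Z$, and no edge far to the left is used. So the vertical edges determine the multiplicities of the horizontal ones, recursively from the left. Thus the spectrum determines the multiset of edges.

Part (ii) follows, since a walk from $0$ along these edges cannot reach $C$. The walks of $\gamma$ and $(\gamma,0)$ leave each vertex other than $0$ at most once. A walk with the same edges is therefore forced; if there is a cycle through $0$, it must be traversed first. For $\lambda\in\pi_a$ the vertical steps start on different horizontal lines, so they determine $\lambda$. This proves (i).

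In (iii), put $g_j=\lambda_{2a-j}$ for $0\le j<2a$. Then $g_j\in\{c_j,c'_j\}$, and for $j<a$ exactly one of $g_j=c_j$, $g_{j+a}=c_{j+a}$ holds. If $g_j=c'_j$, then $g_{j+1}\ge c'_j>c_{j+1}$, so $g_{j+1}=c'_{j+1}$. Hence $g_j=c_j$ for $j<a$ and $g_j=c'_j$ for $j\ge a$.
\end{proof}

A \emph{word} of length $m$ is a sequence $(C_1,\dots,C_m;\gamma)$ of $m$ cycles and an admissible partition. Its spectrum is the union of the spectra of its entries. We call it \emph{normal} if $C_i\not<C_{i+1}$ for $i<m$ and, when $m\ge1$, the cycle $C_m$ meets the walk of $\gamma$. The next lemma is the part of Viennot's correspondence \cite{V} that we need.

\begin{lem}\label{insert}
For every normal word $(C_1,\dots,C_m;\gamma)$ there is a partition $\lambda$ from which $E$ erases $C_1,\dots,C_m$ in this order, leaving $\gamma$. Hence the number of normal words of length $m$ and spectrum $\xi$ is at most
\[
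n_m(\xi)=\#\{\lambda\mid \xi(\lambda)=\xi,\ w(\lambda)=m\}.
\]
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $\mu$ correspond to $(C_2,\dots,C_m;\gamma)$. Let $W$ be the longest self-avoiding final segment of the walk of $\mu$. If $m=1$, then $W$ is the whole walk, and it meets $C_1$. If $m>1$, then $W$ starts on $C_2$ and contains all vertices of $C_2$, by Lemma \ref{erase}. Since $C_1$ meets $C_2$ or $C_1>C_2$, again $W$ meets $C_1$.

Insert $C_1$ at the last vertex of $W$ which lies on $C_1$. The new walk is self-avoiding after the first inserted step. So it is the walk of a partition $\lambda$ from which $E$ erases $C_1$, leaving $\mu$.
\end{proof}

\subsection{Stability by Macdonald operators}\label{stab}

For a multiset $\xi$ of $n$ points of $\Gamma$, let $\Lambda_n[\xi]$ be the generalized eigenspace of $D_n(X)$ with eigenvalue $\prod_{(x,y)\in\xi}(1+Xq^xt^y)$. By \eqref{gen} these eigenvalues are distinct, and
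\begin{equation}\label{dec}
\Lambda_n=\bigoplus_\xi\Lambda_n[\xi]
\end{equation}
is a decomposition into graded subspaces. Let $R_n=\bigoplus R_n[\xi]$ be the dual decomposition. We write $f[\xi]$ for the component of an element $f$. A subspace is \emph{split} if it contains the components of each of its elements.

We isolate two properties of \eqref{dec}, so that the argument can be used again in Sections 4 and 5. Let $\sigma:\Lambda_n\to\Lambda_{n-1}$ be the specialization $x_n=0$.

\medskip
\noindent\textbf{(P1)} \emph{Multiplication by $x_1\cdots x_n$ maps $\Lambda_n[\xi]$ into $\Lambda_n[\xi+\hs]$. The map $\sigma$ sends $\Lambda_n[\{0\}\sqcup(\eta+\vs)]$ into $\Lambda_{n-1}[\eta]$, and kills $\Lambda_n[\xi]$ if $0\notin\xi$.}

\begin{lem}\label{lead}
If \textup{(P1)} holds, the leading partitions of $\Lambda_n[\xi]$ are exactly the $\lambda$ with $\xi(\lambda)=\xi$.
\end{lem}

\begin{proof}
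Let $f\in\Lambda_n[\xi]$ have leading partition $\lambda$. If $\lambda_n=0$, then $\sigma f$ has leading partition $(\lambda_1,\dots,\lambda_{n-1})$. If $\lambda_n>0$, then $f=x_1\cdots x_ng$, where $g\in\Lambda_n[\xi-\hs]$ has leading partition $\lambda-1$. In both cases $\xi(\lambda)=\xi$ by induction on $n+|\lambda|$. Counting dimensions in each degree shows that all such $\lambda$ occur.
\end{proof}

Suppose $\lambda$ is the only partition with its spectrum. Then $\Lambda_n[\xi(\lambda)]$ is spanned by one element $P_\lambda=m_\lambda+\cdots$, which in the present setting is the Macdonald polynomial. Let $Q_\lambda\in R_n[\xi(\lambda)]$ be defined by $\langle Q_\lambda,P_\lambda\rangle=1$. It kills all other components, so by Lemma \ref{lead} it kills $m_\mu$ for $\mu\prec\lambda$. Thus $Q_\lambda$ has initial monomial $e_\lambda$, with coefficient $1$.

By Lemma \ref{unique}(i) this applies to all of $\pi_a$. Let $J_a\subset\Lambda_a$ be the span of the admissible $P_\lambda$, and put $L=\Lambda_a/J_a$. The $P_\nu$ with $\nu$ non-admissible form a basis of $L$. For $n=ma+p$ with $p\ge0$, consider
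\[
\rho_m:\ \Lambda_n\subset\Lambda_a^{\otimes m}\otimes\Lambda_p\longrightarrow L^{\otimes m}\otimes\Lambda_p .
\]
We give $P_{\nu^1}\otimes\cdots\otimes P_{\nu^m}\otimes\Lambda_p[\eta]$ the \emph{multidegree} $(|\nu^1|,\dots,|\nu^m|)$ and the spectrum
\begin{equation}\label{cycles}
\xi(C_1)\sqcup\cdots\sqcup\xi(C_m)\sqcup\eta,\qquad C_i=C(\nu^i)+(n-ia)\vs .
\end{equation}
Multidegrees are ordered lexicographically. A subscript $\bd$ denotes the component of multidegree $\bd$.

\medskip
\noindent\textbf{(P2)} \emph{Let $f\in\Lambda_n$ be homogeneous, and suppose that $\rho_m(f)$ has no component of multidegree greater than $\bd$. Then neither has $\rho_m(f[\xi])$, and $\rho_m(f[\xi])_{\bd}=\rho_m(f)_{\bd}[\xi]$.}

\begin{prop}\label{check}
The decomposition \eqref{dec} satisfies \textup{(P1)} and \textup{(P2)}, and $J_a=J^{(1)}_a$.
\end{prop}

\begin{proof}
Property (P1) follows from the identities
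\[
D_n(X)\,x_1\cdots x_n=x_1\cdots x_n\,D_n(qX),\qquad
\sigma D_n(X)=(1+X)D_{n-1}(tX)\,\sigma .
\]

Next we recall the argument of \cite[Lemma 3.1]{FJMM}. Let $f$ be a Laurent polynomial in $a$ variables which vanishes on all wheels. Write a wheel as $x_{i+1}=tq^{s_i}x_i$, with $i\in\Z/a$ and $\sum s_i=b$. Its coordinates are distinct by \eqref{gen}. If $s_i=0$, $i\in I$ and $i+1\notin I$ for some $i$, then $A_I$ vanishes there. Otherwise $T_{q,I}$ moves the point to another wheel. Hence
\begin{equation}\label{term}
\text{each }A_I\,T_{q,I}f\text{ vanishes on all wheels.}
\end{equation}

In particular $J^{(1)}_a$ is stable under $D_a(X)$, so it is spanned by some of the $P_\lambda$. We identify them by duality, as in \cite{KMSV,Ka}. For $n=a$, formula \eqref{eval} shows that $\varepsilon_0(P_\lambda)=0$ if and only if $\lambda$ is admissible. Up to scaling and order, the wheels are the points $\varepsilon_\nu$ with $\nu$ non-admissible, and $\varepsilon_0$ is one of them. So no non-admissible $P_\nu$ lies in $J^{(1)}_a$, while by \eqref{dual} every admissible $P_\lambda$ does. Thus $J_a=J^{(1)}_a$.

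To prove (P2), divide the variables into $m$ blocks of size $a$ and a last block of size $p$. Expand $A_{ij}$, for $i,j$ in different blocks, in the region where earlier blocks are much larger than later ones. The constant term is $t$ if $i$ is in the earlier block, and $1$ otherwise. Every other term lowers the multidegree. Therefore
\begin{equation}\label{exp}
D_n(X)=D_a(t^{n-a}X)\otimes\cdots\otimes D_a(t^{n-ma}X)\otimes D_p(X)+\sum_\delta D^{\delta}(X),
\end{equation}
where $D^\delta(X)$ changes the multidegree by $\delta<0$.

Each coefficient of $D^\delta(X)$ is a finite sum of products of operators $A_IT_{q,I}$ of the individual blocks, multiplied on the left by Laurent polynomials. It commutes with permutations inside the blocks and has at most simple poles on the diagonals. So it preserves the space of Laurent polynomials which are symmetric in each block. By \eqref{term}, it also preserves the property of vanishing whenever a given block of size $a$ is a wheel. Hence \eqref{exp} descends to the Laurent version of $L^{\otimes m}\otimes\Lambda_p$, which contains the polynomial version.

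Now let $H$ be a polynomial in the coefficients of $D_n(X)$. Let $H_0$ be the same polynomial in the coefficients of the first term of \eqref{exp}. For $f$ as in (P2), the element $\rho_m(Hf)$ has no component above $\bd$, and
\[
\rho_m(Hf)_{\bd}=H_0\,\rho_m(f)_{\bd}.
\]
By \eqref{cycles}, the eigenvalue of $H_0$ on the part of spectrum $\xi$ is given by the same formula as that of $H$ on $\Lambda_n[\xi]$. In the total degree of $f$ both spaces are finite-dimensional. So we can choose $H$ such that $H$ and $H_0$ are both the projection on the spectrum $\xi$. This proves (P2).
\end{proof}

It follows that
\begin{equation}\label{abstract}
J^{(m)}_n=\ker\rho_m,\qquad \J=(\,Q_\nu\mid \nu\in\pi_a\text{ non-admissible}\,).
\end{equation}
\emph{In the rest of this section we use only \textup{(P1)}, \textup{(P2)} and \eqref{abstract}.} By (P2), each $J^{(m)}_n$ is split, and hence so is $\J^m$.

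\subsection{Comparison of dimensions}\label{dims}

If $\lambda$ is not admissible, then $e_\lambda=e_\nu e_\mu$ with $\nu\in\pi_a$ non-admissible. So $e_\lambda$ is the initial monomial of $Q_\nu e_\mu\in\J$, and $\lambda$ is not a leading partition of $J^{(1)}_n$. By Lemmas \ref{lead} and \ref{unique}(i), the split space $J^{(1)}_n$ is spanned by some of the $P_\gamma$ with $\gamma$ admissible.

Let $f\in J^{(m+1)}_n$. Then $\rho_m(f)\in L^{\otimes m}\otimes J^{(1)}_p$. So $\rho_m(f)$ is a combination of tensors $P_{\nu^1}\otimes\cdots\otimes P_{\nu^m}\otimes P_\gamma$, with coefficients
\[
\langle Q_{\nu^1}\cdots Q_{\nu^m}Q_\gamma,\ f\rangle .
\]
We identify such a tensor with the word $(C_1,\dots,C_m;\gamma)$ given by \eqref{cycles}.

\begin{lem}\label{top}
Let $f\in J^{(m+1)}_n[\xi]$ with $\rho_m(f)\ne0$. Then every word occurring in $\rho_m(f)$ with the highest multidegree is normal and has spectrum $\xi$.
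\end{lem}

\begin{proof}
The spectrum is $\xi$ by (P2). Fix such a word. For $\phi\in R$ define $\phi^*f$ by $\langle\psi,\phi^*f\rangle=\langle\phi\psi,f\rangle$.

Suppose $C_i<C_{i+1}$. Put $\nu=\nu^i$, $\nu'=\nu^{i+1}$ and
\[
g=\Bigl(Q_\gamma\prod_{j\ne i,i+1}Q_{\nu^j}\Bigr)^*f\in\Lambda_{2a}.
\]
Since the order is lexicographic, $\rho_2(g)$ has highest multidegree $(|\nu|,|\nu'|)$, and it contains $P_\nu\otimes P_{\nu'}$. By (P2) the same is true of $\rho_2(g[\zeta])$, where $\zeta=\xi(\nu-b)\sqcup\xi(\nu')$. Translating $C_i<C_{i+1}$ gives $C(\nu-b)<C(\nu')$. By Lemma \ref{unique}(iii), $g[\zeta]$ is a nonzero multiple of $P_\lambda$ with $\lambda=(\nu'+b,\nu-b)$.

On the other hand, $Q_{\nu'+b}Q_{\nu-b}$ has initial monomial $e_\lambda$, so its pairing with $P_\lambda$ is $1$. Hence $\rho_2(P_\lambda)$ has a component whose first degree is $|\nu'+b|$. But $C(\nu-b)<C(\nu')$ implies $|\nu'+b|>|\nu|$. This is a contradiction.

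Finally let $m\ge1$, and put $g=(Q_{\nu^1}\cdots Q_{\nu^{m-1}})^*f\in J^{(2)}_{a+p}$. The highest component of $\rho_1(g)$ contains $P_{\nu^m}\otimes P_\gamma$. By (P2), $g[\zeta]\ne0$ for $\zeta=\xi(C_m)\sqcup\xi(\gamma)$. So $\zeta$ is the spectrum of a partition, and $C_m$ meets the walk of $\gamma$ by Lemma \ref{unique}(ii).
\end{proof}

\begin{prop}\label{mult}
For all $m$ and $\xi$ we have $\dim\bigl(J^{(m+1)}_n[\xi]/J^{(m)}_n[\xi]\bigr)=n_m(\xi)$.
\end{prop}

\begin{proof}
By Lemma \ref{top}, a class in this quotient is determined by the coefficients in $\rho_m(f)$ of the normal words of spectrum $\xi$. By Lemma \ref{insert}, the dimension is at most $n_m(\xi)$. Now sum over $m$. The dimensions add up to $\dim\Lambda_n[\xi]$. By Lemma \ref{lead} this is the number of partitions with spectrum $\xi$, which is $\sum_m n_m(\xi)$. So every inequality is an equality.
\end{proof}

This proves \eqref{char}. We need one further consequence.

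\begin{lem}\label{exch}
Suppose $\gamma$ is admissible and $\lambda=(\gamma,0)$ is not. Then $\gamma'=E(\lambda)$ is admissible, and $Q_\lambda$ is a multiple of $(Q_\nu Q_{\gamma'})[\xi(\lambda)]$ for some non-admissible $\nu\in\pi_a$.
\end{lem}

\begin{proof}
The map $E$ deletes the last $a$ parts of $\lambda$, so $\gamma'$ is admissible and $w(\lambda)=1$. By Lemma \ref{unique}(i) and Proposition \ref{mult}, $P_\lambda$ lies in $J^{(2)}_n$ but not in $J^{(1)}_n$. By Lemma \ref{top}, some normal word $(C;\gamma'')$ of spectrum $\xi(\lambda)$ occurs in $\rho_1(P_\lambda)$. The partition attached to this word by Lemma \ref{insert} can only be $\lambda$, so $\gamma''=\gamma'$. Thus $\langle Q_\nu Q_{\gamma'},P_\lambda\rangle\ne0$ for some $\nu$. The space $R_n[\xi(\lambda)]$ is one-dimensional, and the lemma follows.
\end{proof}

\subsection{Monomial basis}\label{mono}

We now find the initial monomials. As in \cite[Section 4]{FJMM}, we alternate between division by $e_0$ and a shift of indices.

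Let $S:R\to R$ be the algebra homomorphism with $S(e_0)=0$ and $S(e_{i+1})=e_i$. It is surjective and dual to multiplication by $x_1\cdots x_n$. Multiplication by $e_0$ is dual to $\sigma$. By (P1), for admissible $\gamma$ we have
\begin{equation}\label{SQ}
S(Q_{\gamma+1})=Q_\gamma,\qquad e_0Q_\gamma=Q_{(\gamma,0)} .
\end{equation}
The first identity also holds for $\gamma\in\pi_a$, so $\J\subset S(\J)$.

For a finite word $\beta$ in the letters $\hs,\vs$, define ideals $\G^m_\beta\subset R$ by
\[
\G^m_\emptyset=\J^m,\qquad
\G^m_{\beta\hs}=S(\G^m_\beta),\qquad
\G^m_{\beta\vs}=\{\phi\in R\mid e_0\phi\in\G^m_\beta\}.
\]
By (P1) and induction, these ideals are split and satisfy $\J\,\G^m_\beta\subset\G^{m+1}_\beta$. Let $\beta\mu$ be the partition whose steps are $\beta$ followed by the steps of $\mu$. Thus $\hs\mu=\mu+1$ and $\vs\mu=(\mu,0)$.

\begin{lem}\label{colon}
\textup{(i)} If $\gamma$ is admissible, then $Q_\gamma\in\G_\beta^{w(\beta\gamma)}$.

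\textup{(ii)} If $e_\mu$ is an initial monomial of $\G^m_\beta$, then $e_{\beta\mu}$ is an initial monomial of $\J^m$.
\end{lem}

\begin{proof}
Both statements are trivial for the empty word, and we use induction on the length.

(i) For the word $\beta\hs$, apply the hypothesis to $\hs\gamma$ and use \eqref{SQ}. The same works for $\beta\vs$ if $\vs\gamma$ is admissible. Otherwise let $\gamma'=E(\vs\gamma)$. By Lemma \ref{erase}, $E(\beta\vs\gamma)=\beta\gamma'$. Put $s=w(\beta\gamma')$, so that $w(\beta\vs\gamma)=s+1$. By hypothesis $Q_{\gamma'}\in\G^s_\beta$, hence $Q_\nu Q_{\gamma'}\in\G^{s+1}_\beta$ for every non-admissible $\nu$. This ideal is split, so Lemma \ref{exch} gives $e_0Q_\gamma=Q_{\vs\gamma}\in\G^{s+1}_\beta$. That is, $Q_\gamma\in\G^{s+1}_{\beta\vs}$.

(ii) Let $\phi$ have initial monomial $e_\mu$. If $\phi\in\G^m_{\beta\vs}$, then $e_0\phi\in\G^m_\beta$ has initial monomial $e_{\vs\mu}$. If $\phi\in\G^m_{\beta\hs}$, then $\phi=S(\psi)$ with $\psi\in\G^m_\beta$ homogeneous. Monomials divisible by $e_0$ are larger than all others, so $\psi$ has initial monomial $e_{\hs\mu}$.
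\end{proof}

Given $\lambda$, let $\beta$ consist of its steps up to the last vertical one, and take $\gamma=\emptyset$. Lemma \ref{colon}(i) gives $1\in\G^{w(\lambda)}_\beta$. By part (ii), $e_\lambda$ is an initial monomial of $\J^{w(\lambda)}$. By Proposition \ref{mult}, the monomials with $w(\lambda)\ge m$ then exhaust the initial monomials of $\J^m$. This is Theorem \ref{main}(ii).

An element of $R$ with initial monomial $e_\lambda$ pairs nontrivially with any polynomial whose leading partition is $\lambda$. Counting dimensions, we see that the leading partitions of $J^{(m)}_n$ are exactly those with $w(\lambda)<m$. Since $J^{(m)}_n$ is split, Lemma \ref{lead} lets us choose $\widetilde P_\lambda\in J^{(w(\lambda)+1)}_n[\xi(\lambda)]$ with leading term $m_\lambda$. For admissible $\lambda$ it equals $P_\lambda$ by Lemma \ref{unique}(i). This completes the proof of Theorem \ref{main}.

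\section{Nonsymmetric polynomials}

In this section we use the setting of \cite{Ka}. Thus $K=\C(u)$, $t=u^{b/g}$ and $q=e^{2\pi\sqrt{-1}/b}u^{-a/g}$, where $g=\gcd(a,b)$. Condition \eqref{gen} holds. On Laurent polynomials in $n$ variables, put
\[
T_i=t+A_{i,i+1}(s_{i,i+1}-1),\qquad (\omega f)(x)=f(qx_n,x_1,\dots,x_{n-1}),
\]
where $s_{ij}$ exchanges $x_i$ and $x_j$. The Cherednik operators
\[
Y_i=t^{i-1}T_i\cdots T_{n-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1}
\]
commute. Their normalization differs from that of \cite{Ka} by a common scalar. Moving the transpositions together gives
\begin{equation}\label{Y}
Y_i=G_{i,i+1}\cdots G_{in}\,T_{q,\{i\}}\,G_{i1}\cdots G_{i,i-1},
\end{equation}
where
\[
G_{ij}=\begin{cases}A_{ij}+(t-A_{ij})s_{ij}&(i<j),\\ A_{ij}+(1-A_{ij})s_{ij}&(i>j).\end{cases}
\]

Distinct variables $x_{i_1},\dots,x_{i_a}$ form an \emph{ordered wheel} if $x_{i_{l+1}}=tq^{s_l}x_{i_l}$ for $l\le k$, where $s_l\ge0$, $\sum s_l\le r-2$, and $i_l<i_{l+1}$ whenever $s_l=0$. Fix $N$, and let $I_m\subset K[x_1^{\pm1},\dots,x_N^{\pm1}]$ be the ideal defined by vanishing on any $m$ disjoint ordered wheels. These ideals form the composition series mentioned in the Introduction.

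For a monomial $x^\alpha=\prod_{i\in I}x_i^{\alpha_i}$, where $I\subset\{1,\dots,N\}$, let $h(\alpha)$ be the partition with parts
\[
h_i=N\alpha_i+N-i\qquad(i\in I).
\]
The Cherednik operators in the variables $x_i$, $i\in I$, are triangular on monomials. The diagonal entry of $Y_i$ at $x^\alpha$ is $q^{\alpha_i}t^{j}$, where $j$ is the number of parts of $h(\alpha)$ smaller than $h_i$. Put $w(\alpha)=w_{k,Nb+1}(h(\alpha))$.

\begin{thm}\label{nonsym}
There are homogeneous polynomials $\widetilde E_\alpha$, $\alpha\in\Z_{\ge0}^N$, such that for every $m$ those with $w(\alpha)<m$ form a basis of $I_m\cap K[x_1,\dots,x_N]$. Each $\widetilde E_\alpha$ is the sum of $x^\alpha$ and a combination of monomials $x^{\alpha'}$ with $h(\alpha')\prec h(\alpha)$. It is a generalized eigenvector of the $Y_i$, with the eigenvalues attached to $\alpha$.
\end{thm}

Multiplication by $x_1\cdots x_N$ does not change $w$. So the multiplicity of a $Y$-weight in the composition factor $I_{m+1}/I_m$ is the number of $\alpha\in\Z^N$ with that weight and $w(\alpha)=m$.

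\begin{proof}
We apply Section 3 with $b$ replaced by $Nb$. Let $\Pi$ be the set of partitions whose parts are distinct modulo $N$. It is closed under deleting parts and adding a constant. A spectrum determines the residues of the parts, and $E$ preserves the residues of the parts which remain.

Let $\Lambda^\Pi$ be the span of the $m_\lambda$ with $\lambda\in\Pi$. Its dual is the quotient of $R$ by the monomials outside $\Pi$. By the closure properties just listed, Lemma \ref{lead} and Sections \ref{dims} and \ref{mono} apply to this pair with all partitions restricted to $\Pi$. In Lemma \ref{colon} one considers only the cases $\beta\gamma,\beta\mu\in\Pi$. It remains to construct the decomposition and check (P1), (P2) and \eqref{abstract}.

Put $V_I=K[x_i\mid i\in I]$, and identify $\bigoplus_IV_I$ with $\Lambda^\Pi$ by
\[
\prod_{i\in I}q^{\binom{\alpha_i}{2}}x_i^{\alpha_i}\ \longleftrightarrow\ m_{h(\alpha)} .
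\]
The inclusions $\Lambda_{n+n'}\subset\Lambda_n\otimes\Lambda_{n'}$ become the diagonal maps $V_I\to\bigoplus_{I=I'\sqcup I''}V_{I'}\otimes V_{I''}$. Let $V_I[\xi]$ be the generalized eigenspace on which $Y_i$ has eigenvalue $q^xt^y$ for each $(Nx+N-i,y)\in\xi$. By \eqref{gen}, this is well defined and distinct $\xi$ give distinct eigenvalues.

\emph{Property} (P1). The map $m_\lambda\mapsto m_{\lambda+1}$ is an order-preserving relabelling of variables if $1\notin I$. If $1\in I$, it is $\Phi=x_n\omega$, once the variables are numbered $1,\dots,n$ in increasing order. The standard relations (see \cite{Kn} and \cite[Section 2]{Ka})
\[
Y_i\Phi=\Phi Y_{i+1}\quad(i<n),\qquad Y_n\Phi=q\Phi Y_1
\]
give the first half of (P1). The map $\sigma$ sets $x_N=0$ if $N\in I$, and is zero otherwise. In the first case \eqref{Y} gives $\sigma Y_i=tY_i\sigma$ for $i<n$, and $\sigma Y_n=\sigma$. This is the second half.

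\emph{The ideal.} Let $J^\pm$ be the ideal of Laurent polynomials in $a$ variables vanishing on ordered wheels. By \cite[Theorem 1.1]{Ka}, it is stable under $T_i^{\pm1}$ and $\omega^{\pm1}$. It is spanned by the nonsymmetric Macdonald polynomials $E_\alpha$ for which the largest and smallest $h_i$ differ by more than $Nb$. So its polynomial part is $J_a$, and $\ker\rho_m$ is the polynomial part of $I_m$.

\emph{Property} (P2). Let $\bB=(B_1,\dots,B_{m+1})$ run over the ordered partitions of $I$ with $|B_1|=\cdots=|B_m|=a$. Let $\widehat V_\bB$ be the space of Laurent series in the region where earlier blocks are much larger than later ones. Our operators act on $\bigoplus_\bB\widehat V_\bB$, with permutations of variables permuting the summands. The diagonal embedding of $V_I$ commutes with them.

The map $\rho_m$ is this embedding followed by reduction modulo $J^\pm$ in each of $B_1,\dots,B_m$. The kernel of the reduction is stable under $T_i^{\pm1}$ and $\omega$. Indeed, if two consecutive variables lie in one block, then $T_i$ acts as a generator of that block. If they do not, it is a combination of multiplications and a relabelling which preserves the order inside each block. The operator $\omega$ acts as $\omega$ on one block and relabels the others. So the $Y_i$ descend to the quotient.

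The degree of a block $B$ is $\sum_{i\in B}h_i$. Consider the component $\bB$ of $G_{ij}F$, with $i,j$ in different blocks. Write $\{i,j\}=\{l,l'\}$, with $l$ in the earlier block. The transposition $s_{ij}$ changes the degree of that block by $l'-l$, and the degree of the other block by $l-l'$. If $l>l'$, the multidegree goes down. If $l<l'$, the coefficient of $s_{ij}$ is divisible by $x_{l'}/x_l$, which lowers the degree of the earlier block by $N>l'-l$. So the multidegree goes down again.

Thus, up to lowering terms, $G_{ij}$ is $t$ if $i$ is in the earlier block and $1$ otherwise. By \eqref{Y}, up to lowering terms, $Y_i$ is the Cherednik operator of the block containing $i$, multiplied by $t^s$, where $s$ is the number of variables in later blocks. This is the analogue of \eqref{exp}, and (P2) follows as in the last paragraph of the proof of Proposition \ref{check}.
\end{proof}

\section{The case $t=1$}

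Let $\tau$ be a primitive $b$-th root of unity. At $(q,t)=(\tau,1)$, the wheels are, up to order, the points with $x_1^b=\cdots=x_a^b$. Let $\overline J^{(m)}_n$ and $\overline\J$ be the corresponding ideals over $\C$. The quotient by $\overline\J$ is the principal subspace for $\widehat{\mathfrak{sl}}_r$ at level $k$ considered in \cite{FJMM}.

\begin{thm}\label{classical}
The leading partitions of $\overline J^{(m)}_n$ are exactly the $\lambda\in\pi_n$ with $w(\lambda)<m$. The initial monomials of $\overline\J^{\,m}$ are exactly the $e_\lambda$ with $w(\lambda)\ge m$.
\end{thm}

\begin{proof}
Let $\OO=\C[[\hbar]]$, $K=\C((\hbar))$, $t=e^{b\hbar}$ and $q=\tau e^{-a\hbar}$. Then \eqref{gen} holds. We show that \eqref{dec}, together with (P1) and (P2), can be reduced modulo $\hbar$.

On symmetric polynomials $D_n(X)=\prod(1+XY_i)$; see \cite{KN}. So for $c,j\ge0$ the operator
\[
Z_{c,j}=\sum_{i=1}^nY_i^{\,c}\Bigl(\frac{Y_i^{\,b}-1}{\hbar}\Bigr)^j
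\]
acts on $\Lambda_n$ as a polynomial over $K$ in the coefficients of $D_n(X)$. We denote this $q$-difference operator by $Z'_{c,j}$.

Let $\mathcal M$ be the $\OO$-algebra generated by the $x_i^{\pm1}$ and all $(x_i-q^sx_j)^{-1}$, $i\ne j$, $s\in\Z$. Let $\mathcal B$ be the algebra generated by $\mathcal M$, the $T_{q,\{i\}}$ and the $(T_{q,\{i\}}^b-1)/\hbar$. It preserves $\mathcal M$, because $q^b\equiv1\bmod\hbar$. By \eqref{Y} we have $Y_i\in T_{q,\{i\}}+\hbar\,(\mathcal B\rtimes S_n)$. Hence $Z_{c,j}\in\mathcal B\rtimes S_n$. A $q$-difference operator is determined by its action on symmetric polynomials. Replacing the permutations by $1$, we therefore get $Z'_{c,j}\in\mathcal B$.

The homogeneous components of the block expansion of an element of $\mathcal M$ lie in $\mathcal M$. Also $\mathcal M\cap K[x^{\pm1}]=\OO[x^{\pm1}]$. So $Z'_{c,j}$, and each term of its expansion obtained from \eqref{exp}, preserves Laurent polynomials over $\OO$ which are symmetric in each block.

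The eigenvalue of $Z'_{c,j}$ on $\Lambda_n[\xi]$ is congruent modulo $\hbar$ to
\[
\sum_{(x,y)\in\xi}\tau^{cx}\,\bigl(b(by-ax)\bigr)^j .
\]
The map $(x,y)\mapsto(\tau^x,by-ax)$ is injective on $\Gamma$, so these numbers determine $\xi$. Therefore, in each degree, the projections in \eqref{dec} are polynomials over $\OO$ in the $Z'_{c,j}$. Thus \eqref{dec} is defined over $\OO$, and its reduction satisfies (P1).

In particular the $P_\lambda$, $\lambda\in\pi_a$, form an $\OO$-basis. So $J_a$ and its Laurent version are spanned by parts of $\OO$-bases. The expansions of the $Z'_{c,j}$ then descend to the lattice in the Laurent version of $L^{\otimes m}\otimes\Lambda_p$, and to its reduction. The last paragraph of the proof of Proposition \ref{check}, applied to the reduced operators $Z'_{c,j}$, gives (P2) over $\C$.

Finally, the reduction of $J_a$ is contained in $\overline J^{(1)}_a$. By \cite[Proposition 3.2]{FJMM}, the dimension of $\overline J^{(1)}_a$ in each degree is at most the number of admissible partitions. So the two spaces are equal, and \eqref{abstract} holds over $\C$. Sections \ref{dims} and \ref{mono} now give the theorem.
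\end{proof}

\begin{cor}
\textup{(i)} Consider monic polynomials of degree $n$ whose roots contain $m$ disjoint groups of $k+1$ equal roots. The coordinate ring of this locus, graded by degree in the roots, has Hilbert series $\sum v^{|\lambda|}$, summed over $\lambda\in\pi_n$ with $w_{k,2}(\lambda)\ge m$.

\textup{(ii)} Consider the union of the subspaces of $\C^N$ on which $m$ disjoint groups of $k+1$ coordinates are equal. Its coordinate ring has as a basis the monomials $x^\alpha$ with $w_{k,N+1}(h(\alpha))\ge m$.
\end{cor}

\begin{proof}
Part (i) is the case $r=2$. For (ii) take $b=n=N$, and write $e(z)=\sum_{c=0}^{N-1}z^ce^{(c)}(z^N)$. The ideal $\overline\J$ is generated by the coefficients of all products $e^{(c_1)}(z)\cdots e^{(c_a)}(z)$. So it is homogeneous in each current $e^{(c)}$. Identify the part of $R_N$ which is linear in each current with the dual of $\C[x_1,\dots,x_N]$, so that $e_{h(\alpha)}$ is dual to $x^\alpha$. The annihilator of $\overline\J^{\,m}$ is then the ideal of the union of subspaces. By Theorem \ref{classical}, its leading monomials are those with $w_{k,N+1}(h(\alpha))<m$. The remaining monomials form a basis of the quotient.
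\end{proof}

\section{Discussions}

The ideals $J^{(m)}_n$ are defined at every point of the curve $t^aq^b=1$. Away from roots of unity, the hypothesis of Theorem \ref{main} cannot be weakened.

\begin{prop}
Let $q,t\in\C^\times$ satisfy $t^aq^b=1$, and suppose that $t$ is not a root of unity. Then \eqref{char} holds for all $m,n$ if and only if \eqref{gen} holds.
\end{prop}

\begin{proof}
Suppose \eqref{gen} fails. Then the relations between $q$ and $t$ form the lattice $\Z(b/s,a/s)$ for some $s>1$. The roots of unity in the group $\langle q,t\rangle$ form a subgroup of order $g/s$, where $g=\gcd(a,b)$.

The ring $\Lambda_a/J^{(1)}_a$ is the coordinate ring of finitely many curves in $\C^a/S_a$ which meet only at the origin. In large degree $d$, each curve contributes $1$ or $0$ to the dimension. It contributes $1$ exactly when $d$ is divisible by the number of scalars which permute the coordinates of the wheel. These scalars are roots of unity in $\langle q,t\rangle$. So the Hilbert function is eventually periodic, with period dividing $g/s$.

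On the other hand, the generating function of the non-admissible partitions in $\pi_a$ is
\[
\frac{(v;v)_{a+b-1}}{(v;v)_a\,(v;v)_b}.
\]
It has a pole at each primitive $g$-th root of unity. Hence \eqref{char} fails for $m=1$, $n=a$.
\end{proof}

At roots of unity other than the point in Section 5, formula \eqref{char} can fail. For $(k,r)=(1,2)$ and $t=-1$, the polynomial $x_1+x_2$ vanishes on wheels although $w(1,0)=1$. We have not determined the roots of unity at which \eqref{char} holds for all $m$ and $n$. For $t\ne1$ of finite order, the Macdonald eigenvalues no longer separate the spectra, and the renormalization used in Section 5 is not available.

We also have no closed formula for $\widetilde P_\lambda$ in general. In \cite{KMSV} the basis vectors are written as limits of explicit combinations of at most two Macdonald polynomials. It would be interesting to find such a formula as a sum over the walks with a given set of edges.

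\end{document}
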